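\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
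\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Finitely many Cohen-Lenstra-Martinet moments]{How closely finitely many moments determine the Cohen-Lenstra-Martinet distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Wood proved that a random module having all the moments of a Cohen-Lenstra-Martinet distribution has that distribution. We find how far from the distribution a random module can be, in total variation, when its moments are known only at modules of order at most $T$, and only approximately. For totally real fields and all primes not dividing the order of the Galois group, we give an asymptotic formula for the largest possible distance. For real quadratic fields, with exact moments and the primes up to $T$, it is $4/(\sqrt{T}\log T)$. When the Cohen-Lenstra-Martinet weights have infinite total mass, we find exactly how many primes the moments control. For a finite set of primes, we find the order of magnitude of the largest distance, and we prove upper and lower bounds, each attained up to a constant factor, for an arbitrary set of moments with arbitrary errors.
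\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much of a Cohen-Lenstra-Martinet distribution is fixed by finitely many of its moments. Let $\Gamma$ be a nontrivial finite group, $\Gamma_\infty$ a subgroup, and $S$ a nonempty set of primes not dividing $|\Gamma|$. In this introduction, a \emph{module} is a finite $\Z[\Gamma]$-module $H$ with $H^\Gamma=0$ whose order is a product of primes in $S$. The conjectures of Cohen, Lenstra, and Martinet \cite{CL84,CM90}, in the form given by Wang and Wood \cite{WW21}, model the class groups of $\Gamma$-fields with decomposition group $\Gamma_\infty$ at $\infty$ by a random module $X$ with
\begin{equation}\label{E:CLM}
\P(X\cong H)\ \text{ proportional to }\ \frac{1}{|H^{\Gamma_\infty}|\,|\Aut(H)|}.
\end{equation}
Wang and Wood showed that the $H$-moment $\E(|\Sur(X,H)|)$ equals $|H^{\Gamma_\infty}|^{-1}$, and that a random module having all of these moments is distributed as $X$ \cite[Theorems 1.2 and 1.3]{WW21}.

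Their theorem built on work of Heath-Brown \cite{HB94}, of Ellenberg, Venkatesh, and Westerland \cite{EVW16}, and of Wood \cite{Woo17}. It has since been extended to more general modules and groups by Sawin \cite{Saw20}, and to a large class of categories by Sawin and Wood \cite{SW22}, who also express each probability as an infinite series in the moments (see also \cite{VP24}). These theorems assume that every moment has the right value, or converges to it, and they give no rate. In arithmetic, however, usually only finitely many moments are available. For example, the theorem of Landesman and Levy \cite{LL25} gives the $H$-moment over $\mathbb{F}_q(t)$ when $q$ is large in terms of $H$, and so gives finitely many moments over any one field; see \cite{Ell26}. We therefore ask exactly how much such partial information implies. To our knowledge, this has not been answered before, even for abelian $p$-groups.

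Write $d(X,Y)=\frac12\sum_H|\P(X\cong H)-\P(Y\cong H)|$ for the total variation distance. For a module $H$, let $H_{\le z}$ be the direct summand that contains exactly the composition factors of order at most $z$. Let $X_{\le z}$ have the distribution \eqref{E:CLM} on the modules with $H=H_{\le z}$. This is defined even if the weights in \eqref{E:CLM} have infinite sum over all $H$. For $z\le T$ and $0\le\epsilon\le 1$, we define
\[
\Delta(T,z,\epsilon)=\sup_Y\, d(X_{\le z},Y_{\le z}),
\]
where $Y$ runs over all random modules such that
\begin{equation}\label{E:hyp}
\Big|\,|H^{\Gamma_\infty}|\,\E(|\Sur(Y,H)|)-1\Big|\le\epsilon\quad\text{whenever }|H|\le T.
\end{equation}
The other moments of $Y$ are arbitrary and may be infinite. We lose nothing by taking $z\le T$, since \eqref{E:hyp} says nothing about composition factors of order greater than $T$. Let $u$ be the least value of $\dim E^{\Gamma_\infty}/\dim E$ over the nontrivial irreducible representations $E$ of $\Gamma$ over $\Q$, and let $b$ be the number of $E$ attaining it. For totally real fields we have $u=1$. In Section~\ref{S:pos}, we prove our main result.

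\begin{theorem}[All primes]\label{T:pos}
Suppose that $S$ contains all but finitely many primes and that $u>0$. Fix a real number $s\geq1$ and let $k=\lfloor s\rfloor$. Then, as $T\to\infty$,
\[
\Delta(T,T^{1/s},0)\sim\frac{1}{(k+1)!}\left(\frac{2b(k+1)^2}{u\,T^{u/(k+1)}\log T}\right)^{k}.
\]
Moreover, for large $T$ we have $\Delta(T,T^{1/s},\epsilon)\asymp\epsilon+\Delta(T,T^{1/s},0)$, uniformly in $\epsilon$.
\end{theorem}

The case $s=1$ shows that if $Y$ has the predicted $H$-moment whenever $|H|\le T$, then
\begin{equation}\label{E:full}
d(X,Y)\le\Big(\frac{4b}{u}+o(1)\Big)\frac{1}{T^{u/2}\log T}+\P(Y\neq Y_{\le T}),
\end{equation}
and that the constant $4b/u$ cannot be lowered. Letting $T\to\infty$ recovers the theorem of Wang and Wood. They also observed that when $S$ is infinite, convergence of the moments does not force convergence of the probabilities \cite[Example 6.14]{WW21}. Theorem~\ref{T:pos} shows that the last term of \eqref{E:full} is the only obstruction.

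One might have expected the exponent $u$ in \eqref{E:full}, since $\P(|X|>T)\le T^{-u+o(1)}$. The square root appears because the moments up to $T$ do not tell us how often two simple modules of order above $\sqrt T$ occur together. As $s$ grows, the exponent jumps at each integer. For example, for real quadratic fields,
\[
\Delta(T,T,0)\sim\frac{4}{T^{1/2}\log T}\qquad\text{and}\qquad\Delta(T,T^{1/2},0)\sim\frac{54}{T^{2/3}(\log T)^2}.
\]

In Section~\ref{S:zero}, we treat the case $u=0$, which includes imaginary quadratic fields. Here the moments control far fewer primes.

\begin{theorem}[All primes, infinite mass]\label{T:zero}
Suppose that $S$ contains all but finitely many primes and that $u=0$.
\begin{enumerate}
\item Let $z\le T$ and $\epsilon$ be functions of $T$, with $z\to\infty$ as $T\to\infty$. Then $\Delta(T,z,\epsilon)\to0$ if and only if $\log z/\log T\to0$ and $\epsilon(\log z)^{2b}\to0$.
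\item As $s\to\infty$, both $\liminf_{T\to\infty}\Delta(T,T^{1/s},0)$ and $\limsup_{T\to\infty}\Delta(T,T^{1/s},0)$ are equal to
\[
\left(\frac{2eb+o(1)}{s\log s}\right)^{s}.
\]
\end{enumerate}
\end{theorem}

In Section~\ref{S:fin}, we take $S$ to be finite, and then we can allow any set of moments with any errors. Let $\varepsilon$ be a function from modules to $[0,\infty]$ with $\varepsilon(0)=0$. Let $\Delta(\varepsilon)$ be the supremum of $d(X,Y)$ over the random modules $Y$ whose $H$-moment has relative error at most $\varepsilon(H)$, in the sense of \eqref{E:hyp}, for every $H$. The value $\varepsilon(H)=\infty$ means that the $H$-moment is unknown. For a simple module $V$, let $q_V=|\End(V)|$, and let $r_V(H)$ be the largest $r$ such that $V^r$ is a quotient of $H$. Let $\tX$ be the random module with
\[
\P(\tX\cong H)\ \text{ proportional to }\ \P(X\cong H)\prod_V\prod_{j=0}^{r_V(H)-1}(1+q_V^j).
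\]
The distribution of $\tX$ measures how much each moment matters.

\begin{theorem}[Finitely many primes]\label{T:fin}
Suppose that $S$ is finite. Let $q=\max_Vq_V$ and $\delta=\E\big(\min(1,\varepsilon(\tX))\big)$. The implied constants below do not depend on $\varepsilon$.
\begin{enumerate}
\item If $\delta=0$ then $\Delta(\varepsilon)=0$, and otherwise
\[
\frac{\delta}{2}\le\Delta(\varepsilon)\ll\delta\exp\sqrt{2\log q\,\log(1/\delta)}.
\]
\item There is a sequence of functions $\varepsilon$, with $0<\delta\to0$, for which the upper bound in \textup{(i)} is attained up to a constant factor.
\item If $\varepsilon(H)$ is a nondecreasing function of $|H|$, then $\Delta(\varepsilon)\asymp\delta\asymp\E\big(\min(1,\varepsilon(X))\big)$.
\end{enumerate}
\end{theorem}

In particular, when $S$ is finite, the largest distance allowed by \eqref{E:hyp} has order $\epsilon+\P(|X|>T)$. For the Sylow $p$-subgroups of class groups of quadratic fields, this is $\epsilon+T^{-1}$ in the imaginary case and $\epsilon+T^{-2}$ in the real case.

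We prove all three theorems for modules over an arbitrary maximal order. They therefore also cover other base fields, and the distributions that Wang and Wood obtain for non-Galois fields \cite[Section 8]{WW21}. We do not find a leading constant when $S$ is finite, or a limit for fixed $s$ in Theorem~\ref{T:zero}.

The upper bounds come from Section~\ref{S:sieve}, where we truncate the M\"obius inversion formula of Sawin and Wood \cite{SW22}. Sawin \cite{Saw20} used truncations of Bonferroni type to bound a single probability from above and below. We instead estimate the remainder for the whole distribution at once, by a version of Buchstab's identity with values in signed measures. The resulting inequality, Theorem~\ref{T:sieve}, applies to any two random modules. Our choice of truncation is taken from the sieve of Rosser and Iwaniec \cite{Iwa80}, and the upper bound in Section~\ref{S:zero} follows the usual proof of the fundamental lemma of sieve theory \cite[Chapter 6]{FI10}. Theorem~\ref{T:zero} is analogous to known results on Kubilius's model for the small prime factors of an integer; see \cite{Ten99}. The lower bounds come from explicit perturbations of the distribution of $X$.

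\section{Notation}\label{S:not}

Let $A=\prod_{i=1}^mA_i$ be a nonzero finite dimensional semisimple $\Q$-algebra, with simple factors $A_i=e_iA$. Let $K_i$ be the center of $A_i$, and let $h_i^2=\dim_{K_i}A_i$. Let $S$ be a nonempty set of primes, let $\Z_S$ be the ring obtained from $\Z$ by inverting the primes outside $S$, and let $\fO$ be a maximal $\Z_S$-order in $A$. From now on, a \emph{module} is a finite $\fO$-module. Sums over modules are over isomorphism classes, while sums over submodules are over actual submodules.

We fix $\uu=(u_1,\dots,u_m)$ with all $u_i\geq0$ and write $|H|^{\uu}=\prod_i|e_iH|^{u_i}$. We let $u=\min_iu_i$, and we let $b$ be the number of $i$ with $u_i=u$. We will prove the theorems of the introduction with $|H|^{\uu}$ in place of $|H^{\Gamma_\infty}|$. By \cite[Theorem 4.1]{WW21}, the setting of the introduction is the case in which $\fO=\Z_S[\Gamma]/(\sum_{g\in\Gamma}g)$ and the $u_i$ are the numbers $\dim E^{\Gamma_\infty}/\dim E$. Implied constants may depend on $\fO$ and $\uu$.

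We recall the structure of modules from \cite[\S2]{CM90} and \cite[Section 6.2]{WW21}. The simple modules $V$ correspond to the pairs $(i,\fp)$, where $\fp$ is a prime of $K_i$ above $S$. We have $|V|=(\Nm\fp)^{h_i}$. The number $q_V=|\End(V)|$ is a power of $\Nm\fp$, and it equals $\Nm\fp$ for all but finitely many $V$. Every module is the direct sum of its primary parts $H_V$, where all composition factors of $H_V$ are isomorphic to $V$. Let $J_V$ be the annihilator of $V$, write $\ell$ for length, and put
\[
k_{V,j}(H)=\ell(J_V^{j-1}H/J_V^jH)\quad(j\geq1),\qquad r_V(H)=k_{V,1}(H).
\]
The partition $k_{V,1}\geq k_{V,2}\geq\cdots$ classifies $H_V$. The multiplicity of $V$ in the largest semisimple quotient of $H$ is $r_V(H)$, and so is its multiplicity in the largest semisimple submodule. We write $(n)_q=\prod_{j=1}^n(1-q^{-j})$, which lies in $(1/4,1]$ for $q\geq2$.

\begin{definition}
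For a set $\cB$ of simple modules, let $H_\cB=\bigoplus_{V\in\cB}H_V$. We call $H$ a \emph{$\cB$-module} if $H=H_\cB$.
\end{definition}

\begin{definition}
Let $n(M,H)=|\Sur(M,H)|/|\Aut(H)|$, the number of submodules $C\subseteq M$ with $M/C\cong H$.
\end{definition}

\begin{definition}
Let $\mu(U)=\prod_V(-1)^{n_V}q_V^{\binom{n_V}{2}}$ if $U\cong\bigoplus_VV^{n_V}$, and let $\mu(U)=0$ if $U$ is not semisimple. Then $\mu(B/C)$ is the M\"obius function of the interval $[C,B]$ in a lattice of submodules. By the $q$-binomial theorem,
\[
w(H):=\sum_{U\subseteq H}|\mu(U)|=\prod_V\prod_{j=0}^{r_V(H)-1}(1+q_V^j).
\]
\end{definition}

\begin{definition}
We write a finite signed measure on the set of modules as $\sum_Ha_H[H]$, with norm $\sum_H|a_H|$. The rule $[G][H]=[G\oplus H]$ defines a product, for which the norm is submultiplicative. We write $\nu_Y$ for the distribution of a random module $Y$, so that $d(X,Y)=\frac12\|\nu_X-\nu_Y\|$. Finally, we put
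\[
\mu_H=\sum_{U\subseteq H}\mu(U)\,[H/U].
\]
\end{definition}

The coefficient of $[N]$ in $\mu_H$ is zero or has sign $(-1)^{\ell(H)-\ell(N)}$, and $\|\mu_H\|=w(H)$. The measure $\mu_H$ has exactly one nonzero moment, because
\begin{equation}\label{E:dual}
\int n(M,G)\,d\mu_H(M)=\sum_{\substack{B\subseteq H\\ H/B\cong G}}\ \sum_{U\subseteq B}\mu(U)=\one(G\cong H).
\end{equation}
In particular, $\mu_H$ has total mass $0$ when $H\neq0$. Each of $n(M,H)$, $w(H)$, and $\mu_H$ is the product of its values on the primary parts.

\section{The weights of the Cohen-Lenstra-Martinet distributions}

In this section, we collect the estimates we need for the weights
\[
\alpha(H)=\frac{1}{|H|^{\uu}|\Aut(H)|},\qquad\gamma(H)=w(H)\alpha(H),\qquad\rho_V=\frac{1}{q_V|V|^{\uu}}\le\frac1{q_V}.
\]
We use three known formulas. For modules $U$ and $N$, we have by \cite[Proposition 3.3]{CM90}
\begin{equation}\label{E:ext}
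\sum_H\alpha(H)\,\#\{U'\subseteq H:\ U'\cong U,\ H/U'\cong N\}=\alpha(U)\alpha(N).
\end{equation}
If $H=H_V$ has invariants $k_j=k_{V,j}(H)$, then by \cite[Theorem 2.11]{CM90}
\begin{equation}\label{E:aut}
|\Aut(H)|=\prod_{j\geq1}q_V^{k_j^2}\,(k_j-k_{j+1})_{q_V}.
\end{equation}
Hall's identity \cite{Hal38} for the sum of the reciprocals of \eqref{E:aut} over the partitions of $n$ then gives
\begin{equation}\label{E:hall}
\sum_{H=H_V,\ \ell(H)=n}\alpha(H)=\frac{\rho_V^n}{(n)_{q_V}}.
\end{equation}

\begin{lemma}\label{L:local}
Let $\gamma_V(n)$ be the sum of $\gamma(H)$ over the modules $H=H_V$ of length $n$. Then $\gamma_V(0)=1$, $\gamma_V(1)=2\rho_V/(1-q_V^{-1})$, and $\rho_V^n\le\gamma_V(n)\le48\rho_V^n$. For $1\le x\le3/(4\rho_V)$, we have
\[
\log\sum_{n\geq0}\gamma_V(n)x^n=2\rho_Vx+O(x^2q_V^{-2}).
\]
\end{lemma}

\begin{proof}
Write $q=q_V$. We have $|\mu(V^i)|\alpha(V^i)=\rho_V^iq^{-\binom i2}/(i)_q$. So \eqref{E:ext} and \eqref{E:hall} give
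\[
\gamma_V(n)=\rho_V^n\sum_{i=0}^n\frac{q^{-\binom i2}}{(i)_q\,(n-i)_q},
\]
and all the assertions follow.
\end{proof}

\begin{definition}
Let $\cB$ be a set of simple modules with $\sum_{V\in\cB}\rho_V<\infty$. Let $Z_\cB$ and $W_\cB$ be the sums of $\alpha$ and of $\gamma$ over all $\cB$-modules. Both are finite by Lemma~\ref{L:local}. Let $X_\cB$ be the random $\cB$-module with distribution $\alpha/Z_\cB$.
\end{definition}

The random modules $X$ and $X_{\le z}$ are of this form, and $\tX$ has distribution proportional to $\gamma$. The primary parts of $X_\cB$ are independent. Summing \eqref{E:ext} over $U$ gives the moments found by Wang and Wood, namely $\E(n(X_\cB,H))=\alpha(H)$ for every $\cB$-module $H$. The same identity gives
\begin{equation}\label{E:W}
W_\cB=Z_\cB\sum_{U=U_\cB}|\mu(U)|\alpha(U).
\end{equation}

\begin{lemma}\label{L:dom}
Suppose that $S$ is finite. Uniformly in the module $G$, the simple module $V$, and the integer $k\geq0$, we have
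\[
\P(G\text{ is a quotient of }\tX)\ll\P(\tX\cong G)\qquad\text{and}\qquad\P(r_V(\tX)=k)\ll q_V^{-\binom{k+1}2}.
\]
\end{lemma}

\begin{proof}
There are finitely many simple modules, so by multiplicativity it is enough to consider modules with $H=H_V$ for one $V$. Put $q=q_V$ and $r=r_V(G)$. Given a surjection $H\to G$, a $k$-tuple of maps $H\to V$ extends it to a surjection onto $G\oplus V^k$ exactly when the maps are linearly independent over $\End(V)$ modulo $\Hom(G,V)$. So if $r_V(H)=r+k$, then
\[
|\Sur(H,G\oplus V^k)|=q^{k(r+k)}(k)_q\,|\Sur(H,G)|\qquad\text{and}\qquad w(H)\le5q^{kr+\binom k2}w(G).
\]
Since $\sum_H\alpha(H)|\Sur(H,G\oplus V^k)|=Z_{\{V\}}|G\oplus V^k|^{-\uu}\le Z_{\{V\}}|G|^{-\uu}$, we obtain
\[
\sum_{r_V(H)=r+k}\gamma(H)\,n(H,G)\le20Z_{\{V\}}\,q^{-\binom{k+1}2}\gamma(G).
\]
Summing over $k$ gives the first assertion, and taking $G=0$ gives the second.
\end{proof}

\begin{lemma}\label{L:primes}
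Suppose that $S$ contains all but finitely many primes. Then $\sum_Vq_V^{-3/2}<\infty$, and the following hold.
\begin{enumerate}
\item If $u>0$, then $\sum_H\gamma(H)|H|^\sigma<\infty$ for $0\le\sigma<u$, and as $x\to\infty$,
\[
\sum_{|V|>x}\rho_V\sim\frac{b\,x^{-u}}{u\log x}.
\]
\item If $u=0$, then for $x\geq3$,
\[
\sum_{|V|\le x}\rho_V\log|V|=b\log x+O(1)\qquad\text{and}\qquad\sum_{|V|\le x}\rho_V=b\log\log x+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $q_V\geq\Nm\fp$. With finitely many exceptions, the module attached to $(i,\fp)$ has $\rho_V=(\Nm\fp)^{-1-h_iu_i}$. If $u_i>0$, the prime ideal theorem shows that the primes of $K_i$ of norm greater than $x^{1/h_i}$ contribute $(1+o(1))x^{-u_i}/(u_i\log x)$ to $\sum_{|V|>x}\rho_V$. This gives the asymptotic formula in (i). For $\sigma<u$, the numbers $\rho_V|V|^\sigma$ are at most $1/2$ and have finite sum, so Lemma~\ref{L:local} gives the convergence in (i). The first estimate in (ii) follows from Mertens's estimate $\sum_{\Nm\fp\le y}\log\Nm\fp/\Nm\fp=\log y+O(1)$ for each of the $b$ fields $K_i$ with $u_i=0$. The second follows from the first by partial summation.
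\end{proof}

\section{Recovering a distribution from some of its moments}\label{S:sieve}

M\"obius inversion gives $[M]=\sum_Hn(M,H)\mu_H$ for every module $M$. Averaging this over $M$ leads to the formula of \cite{SW22} for a distribution in terms of its moments. In this section, we bound the error made by keeping only some of the terms, and then we construct distributions whose moments have prescribed errors. We fix a finite set $\cB$ of simple modules, and all modules are $\cB$-modules unless we say otherwise.

\subsection{Upper bounds}

Let $\cI$ be a nonempty set of modules that is closed under taking quotients, and put
\[
R_\cI(M)=[M]-\sum_{H\in\cI}n(M,H)\mu_H.
\]

\begin{definition}
A \emph{crossing} is a pair $(H,H^+)$ such that $H\in\cI$, $H^+\notin\cI$, and $H\cong H^+/L$ for a simple submodule $L$ of $H^+$. Suppose that $L\cong V$, and that $L$ lies in $J_V^{j-1}H^+$ but not in $J_V^jH^+$. Then $H$ is obtained from $H^+$ by lowering the single invariant $k_{V,j}$ by one. So $(V,j)$ depends only on the crossing, and we call it the \emph{type} of the crossing. We put $w(H,H^+)=w(J_V^{j-1}H)$.
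\end{definition}

The remainder can be bounded using either side of the crossings.

\begin{lemma}\label{L:cross}
For every module $M$, we have
\begin{enumerate}
\item $\|R_\cI(M)\|\le\sum_{H^+}n(M,H^+)\,w(H^+)$, where $H^+$ runs once over each module that is the second member of a crossing;
\item $\|R_\cI(M)\|\le2\sum_{(H,H^+)}n(M,H)\,w(H,H^+)$, where the sum is over all crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the definitions, we have
\[
\sum_{H\in\cI}n(M,H)\mu_H=\sum_{B\subseteq M}a(B)[M/B],\qquad a(B)=\sum_{C\subseteq B}\mu(B/C)\one(M/C\in\cI).
\]
Since $a(0)=\one(M\in\cI)$, it follows that
\begin{equation}\label{E:R}
\|R_\cI(M)\|\le\one(M\notin\cI)+\sum_{B\neq0}|a(B)|.
\end{equation}

Fix $B\neq0$. Choose a composition factor $V$ of $B$, and let $j\geq1$ be least such that $B\not\subseteq J_V^jM$. Choose a maximal submodule $B_0$ of $B$ containing $B\cap J_V^jM$. For each $C'\subseteq B_0$, Weisner's theorem \cite[Corollary 3.9.3]{Sta12}, applied to the lattice $[C',B]$, says that
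\begin{equation}\label{E:weis}
\sum_{C\subseteq B,\ C\cap B_0=C'}\mu(B/C)=0.
\end{equation}
One term has $C=C'$. In all the others $C/C'$ is simple, so the nonzero ones have the same sign, and their absolute values add up to $|\mu(B/C')|$. Subtract $\one(M/C'\in\cI)$ times \eqref{E:weis} from $a(B)$, for every $C'$. As $\cI$ is closed under quotients, we find that
\begin{equation}\label{E:aB}
a(B)=\sum_C\mu(B/C),
\end{equation}
where $C$ now runs over the submodules of $B$ with $M/C\in\cI$ and $M/(C\cap B_0)\notin\cI$. For each such $C$, the pair $(M/C,\,M/(C\cap B_0))$ is a crossing. We also note that if $M\notin\cI$, then a composition series of $M$ produces a crossing whose two members are quotients of $M$.

To prove (i), group the terms of \eqref{E:aB} according to $C'=C\cap B_0$. This bounds $|a(B)|$ by the sum of $|\mu(B/C')|$ over the $C'\subsetneq B$ for which $M/C'$ is the second member of a crossing. For fixed $C'$, the sum of $|\mu(B/C')|$ over all $B\supsetneq C'$ is $w(M/C')-1$. Thus $\sum_{B\neq0}|a(B)|\le\sum_{H^+}n(M,H^+)(w(H^+)-1)$. Since $\one(M\notin\cI)\le\sum_{H^+}n(M,H^+)$, part (i) follows from \eqref{E:R}.

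To prove (ii), take $C$ as in \eqref{E:aB} and let $C'=C\cap B_0$. We have $C\subseteq B\subseteq J_V^{j-1}M$. If $C$ were contained in $J_V^jM+C'$, it would be contained in $(B\cap J_V^jM)+C'\subseteq B_0$, which is false. So the crossing $(M/C,M/C')$ has type $(V,j)$, and $B/C$ is a submodule of $J_V^{j-1}(M/C)$. Hence, for a given $C$ and a given crossing $(H,H^+)$ with $M/C\cong H$, the corresponding terms $|\mu(B/C)|$ add up to at most $w(H,H^+)$. Each of the two terms on the right of \eqref{E:R} is therefore at most $\sum n(M,H)w(H,H^+)$.
\end{proof}

When $\cB$ is large, Lemma~\ref{L:cross} involves too many crossings. We do better by applying it to one simple module at a time. Fix a total order on the simple modules along which $|V|$ is nondecreasing.

\begin{definition}
The \emph{boundary} $\partial\cI$ is the set of $H\notin\cI$ such that $H/L\in\cI$ for some submodule $L$ isomorphic to the least composition factor of $H$.
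\end{definition}

\begin{proposition}\label{P:buch}
For every module $M$, we have $\|R_\cI(M)\|\le\sum_{H\in\partial\cI}n(M,H)\,w(H)$.
\end{proposition}

\begin{proof}
We use induction on $|\cB|$. If $|\cB|\le1$, this is Lemma~\ref{L:cross}(i). Otherwise let $V$ be the greatest element of $\cB$, let $\cB'=\cB\setminus\{V\}$, and let $M'=M_{\cB'}$. Let $\cI_V$ be the set of $\{V\}$-modules in $\cI$. For $G\in\cI_V$, let $\cI^G$ be the set of $\cB'$-modules $H'$ with $G\oplus H'\in\cI$. These sets are nonempty and closed under quotients. By multiplicativity,
\[
R_\cI(M)=R_{\cI_V}(M_V)\,[M']+\sum_{G\in\cI_V}n(M,G)\,\mu_G\,R_{\cI^G}(M').
\]
We form $\partial\cI_V$ among $\{V\}$-modules and $\partial\cI^G$ among $\cB'$-modules. The inductive hypothesis gives
\[
\|R_\cI(M)\|\le\sum_{G\in\partial\cI_V}n(M,G)w(G)+\sum_{G\in\cI_V}\sum_{H'\in\partial\cI^G}n(M,G\oplus H')\,w(G\oplus H').
\]
In the last sum $H'\neq0$, so $H'$ and $G\oplus H'$ have the same least composition factor. Thus the modules appearing on the right are distinct elements of $\partial\cI$.
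\end{proof}

\begin{theorem}\label{T:sieve}
Suppose that $\cI$ is finite. Let $Y$ and $Y'$ be random modules for which $m_H=\E(n(Y,H))$ and $m'_H=\E(n(Y',H))$ are finite for $H\in\cI$. Then
\[
2d(Y,Y')\le\sum_{H\in\cI}w(H)\,|m_H-m'_H|+\sum_{H\in\partial\cI}w(H)\,(m_H+m'_H).
\]
In particular, if $|m_H-\alpha(H)|\le\varepsilon(H)\alpha(H)$ for $H\in\cI\cup\partial\cI$, then
\[
d(X_\cB,Y)\le\frac12\sum_{H\in\cI\cup\partial\cI}\varepsilon(H)\gamma(H)+\sum_{H\in\partial\cI}\gamma(H).
\]
\end{theorem}

\begin{proof}
We have $\nu_Y=\sum_{H\in\cI}m_H\mu_H+\E(R_\cI(Y))$, and similarly for $Y'$. Subtract, and apply Proposition~\ref{P:buch}. For the second statement, take $Y'=X_\cB$.
\end{proof}

We now choose $\cI$. Let $z\le T$ and $\beta\geq1$, and take $\cB=\{V:|V|\le z\}$. For a module $H$, let $v_1\geq\dots\geq v_l$ be the orders of its composition factors, with multiplicity, and consider the conditions
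\begin{equation}\label{E:rosser}
v_1\cdots v_j\cdot v_j^\beta\le T.
\end{equation}
Let $\mathcal{D}_\beta(T,z)$ be the set of nonzero $\cB$-modules for which \eqref{E:rosser} holds for all $j<l$ and fails for $j=l$.

\begin{corollary}\label{C:rosser}
With this notation, $\Delta(T,z,\epsilon)\le\frac12\epsilon W_\cB+\sum_{H\in\mathcal{D}_\beta(T,z)}\gamma(H)$.
\end{corollary}

\begin{proof}
Let $\cI$ consist of the modules satisfying \eqref{E:rosser} for all $j\le l$. Passing to a quotient replaces $(v_j)$ by a subsequence, so $\cI$ is closed under quotients. Its boundary is $\mathcal{D}_\beta(T,z)$. Every $H\in\cI\cup\partial\cI$ has $|H|\le T$. For $l\geq2$ this follows from \eqref{E:rosser} with $j=l-1$, and for $l=1$ it follows from $z\le T$. Now apply Theorem~\ref{T:sieve} to $Y_{\le z}$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{P:pert}
Let $c$ be a function on modules with $0\le c(H)\le1/W_\cB$ and $c(0)=0$. Then there is a random module $Y$ such that
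\[
\E(n(Y,H))=\big(1+(-1)^{\ell(H)}c(H)\big)\alpha(H)\ \text{ for all }H,\qquad d(X_\cB,Y)=\frac12\sum_Hc(H)\gamma(H).
\]
\end{proposition}

\begin{proof}
Let $\tau=\sum_H(-1)^{\ell(H)}c(H)\alpha(H)\mu_H$. All nonzero contributions to the coefficient of $[N]$ have sign $(-1)^{\ell(N)}$, so $\|\tau\|=\sum_Hc(H)\gamma(H)$. By \eqref{E:ext} and \eqref{E:W}, this coefficient has absolute value at most
\[
\frac{\alpha(N)}{W_\cB}\sum_U|\mu(U)|\alpha(U)=\P(X_\cB\cong N).
\]
As $\tau$ has total mass $0$, the sum $\nu_{X_\cB}+\tau$ is a probability measure. The same bound allows us to compute its moments term by term, and \eqref{E:dual} gives the stated values.
\end{proof}

\begin{remark}\label{R:extend}
To bound $\Delta(T,z,\epsilon)$ from below, we may work with any set $\cB$ of simple modules of order at most $z$. Indeed, suppose that $Y$ is a random $\cB$-module satisfying \eqref{E:hyp} for $\cB$-modules $H$. Let $\cB'$ consist of the other simple modules of order at most $T$. Then the direct sum of $Y$ and an independent copy of $X_{\cB'}$ satisfies \eqref{E:hyp} for all $H$. Taking $\cB$-parts does not increase $d$, so $\Delta(T,z,\epsilon)\geq d(X_\cB,Y)$. For the same reason, $\Delta(T,z,\epsilon)$ is nondecreasing in $z$. Proposition~\ref{P:pert}, with $c(H)=\min(\epsilon,1/W_\cB)$ for $H\neq0$, now gives
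\begin{equation}\label{E:epslow}
\Delta(T,z,\epsilon)\geq\tfrac12\min(\epsilon,1/W_\cB)\,(W_\cB-1).
\end{equation}
\end{remark}

\section{Finitely many primes}\label{S:fin}

In this section, we prove Theorem~\ref{T:fin}. The set $\cB$ of all simple modules is now finite, and $X=X_\cB$.

\begin{proof}[Proof of Theorem~\ref{T:fin}(i)]
The lower bound is Proposition~\ref{P:pert} with $c=\min(1,\varepsilon)/W_\cB$.

For the upper bound, let $\cI$ be the set of modules all of whose quotients $G$ have $\varepsilon(G)\le1$. By Lemma~\ref{L:dom},
\[
\P(\tX\notin\cI)\ll\sum_{\varepsilon(G)>1}\P(\tX\cong G)\le\delta.
\]
Let $Y$ be as in the definition of $\Delta(\varepsilon)$. For $H\in\cI$ we have $\E(n(Y,H))\le2\alpha(H)$. So the series in $\nu_Y=\sum_{H\in\cI}\E(n(Y,H))\mu_H+\E(R_\cI(Y))$ converges absolutely, even if $\cI$ is infinite. Subtracting the same identity for $X$ and using Lemma~\ref{L:cross}(ii), we get
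\[
2d(X,Y)\le W_\cB\,\delta+6\sum_{(H,H^+)}\alpha(H)\,w(H,H^+).
\]

Consider a crossing of type $(V,j)$, and let $k=k_{V,j}(H^+)\le r_V(H^+)$. By \eqref{E:aut}, we have $|\Aut(H^+)|\le2q_V^{2k-1}|\Aut(H)|$. The module $J_V^{j-1}H$ has $r_V=k-1$, and its other primary parts are those of $H^+$. So $w(H,H^+)\le q_V^{1-k}w(H^+)$. Therefore
\[
\alpha(H)\,w(H,H^+)\le2|V|^{\uu}q_V^k\,\gamma(H^+).
\]
We can lower $k_{V,j}$ only if $k_{V,j}>k_{V,j+1}$. So for given $H^+$ and $V$, different crossings have different values of $k$. Summing the geometric series, we obtain
\begin{equation}\label{E:finup}
\Delta(\varepsilon)\ll\delta+\sum_V\E\Big(q_V^{r_V(\tX)}\one(\tX\notin\cI)\Big).
\end{equation}
If $\delta=0$, the right side vanishes. Otherwise, for any integer $K\geq0$, Lemma~\ref{L:dom} shows that the term for $V$ is
\[
\ll q_V^K\delta+\sum_{r>K}q_V^{r-\binom{r+1}2}\ll q_V^K\delta+q_V^{-K^2/2}.
\]
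Taking $K=\big\lceil\sqrt{2\log(1/\delta)/\log q_V}\,\big\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fin}(ii)]
Choose $V$ with $q_V=q$, and let $K\geq1$. Put $\varepsilon(V^K)=\infty$, and $\varepsilon(H)=0$ for all other $H$. Then $\delta=\gamma(V^K)/W_\cB=q^{-K^2/2+O(K)}$, and so $\exp\sqrt{2\log q\log(1/\delta)}\asymp q^K$.

For $1\le j\le K$, the coefficient of $[V^{K-j}]$ in $\mu_{V^K}$ has absolute value at most $4q^{\binom j2+j(K-j)}$, while $\alpha(V^{K-j})\geq\frac14q^{2Kj-j^2}\alpha(V^K)$. The two exponents differ by $Kj-\binom j2\geq K$. The coefficient of $[V^K]$ is positive. Hence
\[
\nu_X+\frac{q^K\alpha(V^K)}{16Z_\cB}\,\mu_{V^K}
\]
is a probability measure. By \eqref{E:dual}, it has the same moments as $X$ except at $V^K$. Its distance from $\nu_X$ is $q^K\gamma(V^K)/(32Z_\cB)\gg q^K\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fin}(iii)]
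By \eqref{E:hall} and Lemma~\ref{L:local}, the probability that the primary parts have given lengths $(n_V)_V$ is $\asymp\prod_V\rho_V^{n_V}$, both for $X$ and for $\tX$. This shows that $\delta\asymp\E(\min(1,\varepsilon(X)))$. Let $Q$ be the largest order of a simple module. Adding one to $n_V$ for a $V$ of order $Q$, we also see that $\P(|\tX|>T/Q)\ll\P(|\tX|>T)$ for all $T$.

It remains to show that $\Delta(\varepsilon)\ll\delta$. If $\varepsilon\le1$ everywhere, this follows from \eqref{E:finup}. Otherwise, let $T$ be the largest order of a module with $\varepsilon\le1$. Then $\delta\geq\P(|\tX|>T)\gg\P(|\tX|>T/Q)$. If $T<Q$, then $\delta\gg1$ and we are done. If $T\geq Q$, we apply Theorem~\ref{T:sieve} with $\cI=\{H:|H|\le T/Q\}$. The modules in $\partial\cI$ have order in $(T/Q,T]$, so $\Delta(\varepsilon)\ll\delta+\P(|\tX|>T/Q)\ll\delta$.
\end{proof}

\section{All primes when \texorpdfstring{$u>0$}{u>0}}\label{S:pos}

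In this section, we prove Theorem~\ref{T:pos} by showing that Corollary~\ref{C:rosser}, with $\beta=1$ and $\epsilon=0$, is asymptotically an equality. We keep the hypotheses of the theorem, and implied constants may depend on $s$. Put
\[
z=T^{1/s},\qquad y=T^{1/(k+1)},\qquad\Lambda=\frac{b\,y^{-u}}{\log y}.
\]
Note that $z/y\to\infty$, since $s<k+1$. Let
\[
\Omega=\{t\in\R^k:\ t_1\geq\dots\geq t_k\geq-(t_1+\dots+t_k)\}.
\]
The substitution $x_i=t_i+(t_1+\dots+t_k)$ has determinant $k+1$, takes $\Omega$ onto the cone $x_1\geq\dots\geq x_k\geq0$, and satisfies $\sum x_i=(k+1)\sum t_i$. It follows that $|t_i|\le k(t_1+\dots+t_k)$ on $\Omega$, and that
\[
I:=\int_\Omega e^{-u(t_1+\dots+t_k)}\,dt=\frac1{(k+1)!}\Big(\frac{k+1}{u}\Big)^k.
\]
So the main term in Theorem~\ref{T:pos} is $I(2\Lambda)^k$.

\begin{proposition}\label{P:up}
We have $\sum_{H\in\mathcal{D}_1(T,z)}\gamma(H)\le(1+o(1))I(2\Lambda)^k$.
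\end{proposition}

\begin{proof}
Let $H\in\mathcal{D}_1(T,z)$ have composition factors of orders $v_1\geq\dots\geq v_l$. Then $T<|H|v_l\le z^{l+1}$, so $l\geq k$. If $l>k$, then $|H|>T^{l/(l+1)}\geq y^{k+1/(k+2)}$. If $v_l\le\sqrt y$, then $|H|>y^{k+1/2}$. By Lemma~\ref{L:primes}(i) with $\sigma$ close to $u$, the sum of $\gamma(H)$ over all $|H|>y^{k+1/(k+2)}$ is $o(\Lambda^k)$. So we need only consider the $H$ with $l=k$ and $v_k>\sqrt y$. For these, the point $(\log(v_i/y))_i$ lies in $\Omega$.

Let $\lambda$ be the measure on $\R$ having a mass $\rho_V/\Lambda$ at $\log(|V|/y)$ for each $V$ with $|V|>\sqrt y$. Given composition factors $V_1,\dots,V_k$ of order greater than $\sqrt y$, we sum $\gamma$ over the modules having these factors. By Lemma~\ref{L:local}, the result is $(2^k+o(1))\prod_i\rho_{V_i}$ if the $V_i$ are distinct. Otherwise it is $O(\prod_i\rho_{V_i})$, and the corresponding point is not in the interior $\Omega^\circ$. Hence the remaining sum is at most
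\[
\Lambda^k\Big((2^k+o(1))\lambda^{\otimes k}(\Omega)+O\big(\lambda^{\otimes k}(\Omega\setminus\Omega^\circ)\big)\Big).
\]
By Lemma~\ref{L:primes}(i), we have $\lambda((t,\infty))\to e^{-ut}/u$ for each $t$, and $\lambda((t,\infty))\ll e^{-ut}$ uniformly in $t$ and large $T$. So the unit cube at a point $t\in\Z^k$ has measure $O(e^{-u\sum t_i})$, and this bound is summable over the cubes that meet $\Omega$. By dominated convergence, $\lambda^{\otimes k}(\Omega)\to I$ and $\lambda^{\otimes k}(\Omega\setminus\Omega^\circ)\to0$.
\end{proof}

For the lower bound, we move mass onto sums of $k+1$ simple modules whose orders have product just above $T$.

\begin{proposition}\label{P:low}
We have $\Delta(T,z,0)\geq(1+o(1))I(2\Lambda)^k$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and a large integer $D$. For integers $j$ with $|j|\le D$, let
\[
\cB_j=\{V:\ ye^{j\theta}<|V|\le ye^{(j+1)\theta}\},\qquad a_j=\sum_{V\in\cB_j}\alpha(V),\qquad\pi_j=\frac1{a_j}\sum_{V\in\cB_j}\alpha(V)[V].
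\]
Since $\alpha(V)=\rho_V/(1-q_V^{-1})$, Lemma~\ref{L:primes}(i) gives
\begin{equation}\label{E:aj}
a_j\sim\Lambda\,\frac{1-e^{-u\theta}}{u}\,e^{-uj\theta}\qquad(T\to\infty).
\end{equation}
Let $\cB$ be the union of the $\cB_j$. For large $T$, its elements have order at most $z$. Also $Z_\cB\to1$. Define
\[
\tau=\sum_{\mathbf j}a_{j_1}\cdots a_{j_k}\prod_{i=1}^{k+1}\big(\pi_{j_i}-[0]\big),
\]
where $\mathbf j$ runs over the tuples of integers $D\geq j_1>\dots>j_{k+1}\geq-D$ with $j_1+\dots+j_{k+1}=0$.

If $V_i\in\cB_{j_i}$, then $\prod_i([V_i]-[0])=\mu_G$ for $G=\bigoplus_iV_i$, and $|G|>y^{k+1}=T$. So by \eqref{E:dual}, the $H$-moment of $\tau$ is zero whenever $|H|\le T$. In particular $\tau$ has total mass $0$.

We claim that $\nu_{X_\cB}+(1-\theta)\tau$ is nonnegative for large $T$. The measure $\tau$ is supported on the modules $N=\bigoplus_{j\in F}V_j$ with $V_j\in\cB_j$ and $|F|\le k+1$. The coefficient of such an $N$ is
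\begin{equation}\label{E:coef}
(-1)^{k+1-|F|}\,\alpha(N)\sum_{\mathbf j\supseteq F}\frac{a_{j_1}\cdots a_{j_k}}{\prod_{j\in F}a_j}.
\end{equation}
If $|F|=k+1$, this is nonnegative. If $|F|<k$, the sum is $o(1)$ by \eqref{E:aj}. If $|F|=k$, then at most one $\mathbf j$ contains $F$, because the entries of $\mathbf j$ add up to $0$. If $j_i$ is the entry missing from $F$, the sum equals $a_{j_i}/a_{j_{k+1}}$, which is at most $1+o(1)$ because $j_i\geq j_{k+1}$. There are finitely many $F$, and $\P(X_\cB\cong N)=\alpha(N)/Z_\cB$, so the claim follows.

The sign in \eqref{E:coef} does not depend on $\mathbf j$, so $\|\tau\|=2^{k+1}\sum_{\mathbf j}a_{j_1}\cdots a_{j_k}$. By Remark~\ref{R:extend} and \eqref{E:aj},
\[
\liminf_{T\to\infty}\frac{\Delta(T,z,0)}{(2\Lambda)^k}\geq(1-\theta)\Big(\frac{1-e^{-u\theta}}{u}\Big)^k\sum_{\mathbf j}e^{-u\theta(j_1+\dots+j_k)}.
\]
As $D\to\infty$, the points $\theta(j_1,\dots,j_k)$ exhaust $\theta\Z^k\cap\Omega^\circ$. Then as $\theta\to0$, the right side is asymptotic to a Riemann sum for $I$, and it tends to $I$.
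\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
The asymptotic formula follows from Corollary~\ref{C:rosser} and Propositions~\ref{P:up} and~\ref{P:low}. By Lemma~\ref{L:primes}(i), the sums $W_\cB$ are bounded, so Corollary~\ref{C:rosser} also gives $\Delta(T,z,\epsilon)\ll\epsilon+\Lambda^k$. Conversely, $\Delta(T,z,\epsilon)\geq\Delta(T,z,0)$, and \eqref{E:epslow} with $\cB$ a fixed singleton gives $\Delta(T,z,\epsilon)\gg\epsilon$.
\end{proof}

Inequality \eqref{E:full} follows from the case $s=1$, because $\P(X\neq X_{\le T})\le\sum_{|V|>T}\alpha(V)\ll T^{-u}$. Its constant cannot be lowered, since the examples given by Proposition~\ref{P:low} and Remark~\ref{R:extend} satisfy $Y=Y_{\le T}$.

\section{All primes when \texorpdfstring{$u=0$}{u=0}}\label{S:zero}

In this section, we prove Theorem~\ref{T:zero}, and we keep its hypotheses. By Lemma~\ref{L:primes}(ii), as $z\to\infty$, the measure on $[0,1]$ having a mass $\rho_V\log|V|/\log z$ at $\log|V|/\log z$, for each $V$ with $|V|\le z$, converges weakly to $b\,dt$. We use this in both of the following propositions.

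\begin{proposition}\label{P:zeroup}
For each $\theta\in(1,5/4]$ there is a $\beta\geq1$ such that, as $s\to\infty$,
\[
\limsup_{T\to\infty}\sum_{H\in\mathcal{D}_\beta(T,T^{1/s})}\gamma(H)\le\Big(\frac{2be^{\theta+o(1)}}{s\log s}\Big)^s.
\]
\end{proposition}

\begin{proof}
Choose $\beta\geq1$ with $2\theta b/\beta<\log\theta$. Let $s\geq\beta+1$ and $z=T^{1/s}$. Let $H\in\mathcal{D}_\beta(T,z)$ have length $l$, and put $L_j=\log(T/(v_1\cdots v_j))$. Condition \eqref{E:rosser} says that $(\beta+1)\log v_j\le L_{j-1}$. So $L_j\geq e^{-1/\beta}L_{j-1}$ for $j<l$. Since the condition fails for $j=l$, we get
\[
\log v_l>\frac{L_{l-1}}{\beta+1}\geq e^{-l/\beta}\log z=:\log z_l\qquad\text{and}\qquad|H|>z^{s-\beta}.
\]
Fix $\xi>0$ and let $\sigma=\xi/\log z$. Then $|H|^\sigma>e^{\xi(s-\beta)}$, and so
\[
\sum_{H\in\mathcal{D}_\beta(T,z)}\gamma(H)\le e^{-\xi(s-\beta)}\sum_{l\geq1}\theta^{-l}\prod_{z_l<|V|\le z}\ \sum_{n\geq0}\gamma_V(n)\,(\theta|V|^\sigma)^n.
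\]
For large $T$, we have $|V|^\sigma\le q_V^{1/4}$ for every $V$, and hence $\rho_V\theta|V|^\sigma\le\frac54\cdot2^{-3/4}<\frac34$. By Lemma~\ref{L:local} and the convergence of $\sum q_V^{-3/2}$, the logarithm of the product is at most
\[
2\theta\sum_{z_l<|V|\le z}\rho_V+2\theta\sum_{|V|\le z}\rho_V(|V|^\sigma-1)+O(1).
\]
By Lemma~\ref{L:primes}(ii), the first sum is at most $bl/\beta+O(1)$. (This remains true if $z_l<3$, since then $\log\log z\le l/\beta+O(1)$.) The second sum does not depend on $l$, and it tends to $b\int_0^1(e^{\xi t}-1)\,dt/t$ as $T\to\infty$. By the choice of $\beta$, the sum over $l$ converges, and we obtain
\[
\limsup_{T\to\infty}\sum_{H\in\mathcal{D}_\beta(T,z)}\gamma(H)\ll_\theta\exp\Big(-\xi(s-\beta)+2\theta b\int_0^1\frac{e^{\xi t}-1}{t}\,dt\Big).
\]
Take $e^\xi=(s\log s)/(2b)$. As $s\to\infty$, the integral is asymptotic to $e^\xi/\xi$, and so to $s/(2b)$. This gives the stated bound.
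\end{proof}

\begin{proposition}\label{P:zerolow}
For each $\theta\in(0,1)$, as $s\to\infty$,
\[
\liminf_{T\to\infty}\Delta(T,T^{1/s},0)\geq\Big(\frac{2be^{1-3\theta+o(1)}}{s\log s}\Big)^s.
\]
\end{proposition}

\begin{proof}
Let $z=T^{1/s}$ and $\cB=\{V:\sqrt z<|V|\le z\}$. Lemmas~\ref{L:local} and~\ref{L:primes} give $W_\cB=O(1)$. By Proposition~\ref{P:pert} with $c(H)=\one(|H|>T)/W_\cB$, and Remark~\ref{R:extend},
\[
\Delta(T,z,0)\gg\sum_{H=H_\cB,\ |H|>T}\gamma(H).
\]
We keep only the $H$ that are sums of $l$ distinct simple modules, for one value of $l$. The measure having a mass $\gamma(V)$ at $\log|V|/\log z$, for each $V\in\cB$, converges weakly to $2b\,dt/t$ on $[1/2,1]$. As the limit has no atoms, tuples with a repeated entry are negligible. So
\[
\liminf_{T\to\infty}\Delta(T,z,0)\gg\frac{(2b)^l}{l!}\operatorname{vol}(P),\qquad P=\Big\{x\in[0,\tfrac12]^l:\ \sum_i(1-x_i)>s\Big\}.
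\]

Put $\xi=\log s$ and $l=\lceil s+(1+2\theta)s/\xi\rceil$. Let $x_1,\dots,x_l$ be independent, each with density $\xi e^{-\xi x}/(1-e^{-\xi/2})$ on $[0,1/2]$. As $s\to\infty$, the variables $\xi x_i$ have mean $1+o(1)$ and bounded variance. By Chebyshev's inequality, for large $s$ the event
\[
(1-\theta)l\le\xi\sum_ix_i\le(1+\theta)l
\]
has probability at least $1/2$. This event is contained in $P$, since $(1+\theta)l/\xi<l-s$ for large $s$. On it, the joint density is at most $(\xi e^{-1+\theta+o(1)})^l$. Hence $\operatorname{vol}(P)\geq(e^{1-\theta+o(1)}/\xi)^l$, and Stirling's formula gives
\[
\frac{(2b)^l}{l!}\operatorname{vol}(P)\geq\Big(\frac{2be^{2-\theta+o(1)}}{l\xi}\Big)^l.
\]
Finally, $l\sim s$ and $(l\xi)^l=(s\log s)^se^{(1+2\theta+o(1))s}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
Part (ii) follows from Corollary~\ref{C:rosser}, on letting $\theta\to1$ in Proposition~\ref{P:zeroup} and $\theta\to0$ in Proposition~\ref{P:zerolow}.

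For (i), let $\cB=\{V:|V|\le z\}$. By Lemmas~\ref{L:local} and~\ref{L:primes}, we have $W_\cB\asymp(\log z)^{2b}$. Suppose that the two conditions hold, and take the $\beta$ given by Proposition~\ref{P:zeroup} for $\theta=5/4$. For each fixed $s$, we eventually have $z\le T^{1/s}$, and then $\mathcal{D}_\beta(T,z)\subseteq\mathcal{D}_\beta(T,T^{1/s})$. So Corollary~\ref{C:rosser} and Proposition~\ref{P:zeroup} show that $\Delta(T,z,\epsilon)\to0$.

Conversely, suppose that $\Delta(T,z,\epsilon)\to0$. Then \eqref{E:epslow} shows that $\epsilon W_\cB\to0$. If $\log z/\log T$ did not tend to $0$, then for all large $s$ we would have $z\geq T^{1/s}$ along an unbounded sequence of $T$. Along that sequence $\Delta(T,z,\epsilon)\geq\Delta(T,T^{1/s},0)$, which is bounded away from $0$ by Proposition~\ref{P:zerolow}. This contradiction completes the proof.
\end{proof}

\end{document}
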